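\documentclass[12pt]{article}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The growth of Betti numbers in polynomial families\\ of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n$ be a numerical semigroup whose $e$ minimal generators are polynomials in $n$. We prove that the Betti numbers of $S_n$ which grow at least like $n^k$, for a given $k\ge1$, have consecutive indices, and that there are either none or at least $\lceil e/2\rceil+1$ of them. Hence the growth rates form a unimodal sequence, and each middle Betti number bounds all the others linearly. The number $\lceil e/2\rceil+1$ is optimal for every $e\ge4$. This gives a positive result on the uniform boundedness problem of Moscariello and Sammartano in every embedding dimension. The theorem extends to affine semigroups of any dimension.
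\end{abstract}

\section{Introduction}

A \emph{numerical semigroup} is a submonoid $S$ of $\N=\{0,1,2,\dots\}$ with finite complement. The number $e$ of its minimal generators $g_1,\dots,g_e$ is its \emph{embedding dimension}. Fix a field $K$. The ring $K[S]$ is a quotient of $P=K[x_1,\dots,x_e]$, and the \emph{Betti numbers} of $S$ are
$$b_i(S)=\dim_K\operatorname{Tor}^P_i(K[S],K).$$
They are nonzero exactly for $0\le i\le e-1$, and $b_0(S)=1$. The first Betti number is the cardinality $\eta(S)$ of a minimal presentation, and the last one is the type $t(S)$. See \cite{Stamate} for a survey.

For $e\le3$ the Betti numbers are at most $3$ \cite{Herzog}. For $e=4$, examples of Bresinsky \cite{Bre75} and Backelin \cite[p.~75]{FGH} show that $\eta(S)$ and $t(S)$ are unbounded. They nevertheless control each other. Bresinsky \cite{Bre88} bounded $\eta(S)$ in terms of $t(S)$, and Chomicz recently improved his bound and proved a converse.

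\begin{thm}\label{thm:chomicz}
\textup{\cite{Chomicz}} If $e=4$, then $t(S)-11\le\eta(S)\le4t(S)+5$.
\end{thm}

This settles the case $e=4$ of the following question.

\begin{prob}\label{prob}
\textup{\cite[Problem 24]{MS}} On a family of numerical semigroups of embedding dimension $e$, must $b_1,\dots,b_{e-1}$ be either all bounded or all unbounded?
\end{prob}

We study this question for arbitrary $e$ and for \emph{polynomial families}. Such a family is given by $g_1,\dots,g_e\in\Z[n]$ which minimally generate a numerical semigroup $S_n$ for all large $n$. Examples are the shifted families of \cite{Vu} and the classical unbounded families of Bresinsky, Backelin and Arslan (see \cite{Stamate}). The closest earlier result, conjectured in \cite{KO}, describes each Betti number separately.

\begin{thm}\label{thm:bgw}
\textup{\cite{BGW}} In a polynomial family of numerical or affine semigroups, each $b_i(S_n)$ agrees with a quasi-polynomial for large $n$.
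\end{thm}

After restricting $n$ to a residue class and reparametrizing, we may therefore assume that each $b_i(S_n)$ is eventually a polynomial. We always do so, and we denote its degree by $d_i$. Our main result compares these degrees with one another.

\begin{thm}\label{thm:main}
Consider a polynomial family of embedding dimension $e$. For every integer $k\ge1$, the set $\{i\mid d_i\ge k\}$ is either empty or an interval of at least $\lceil e/2\rceil+1$ consecutive integers. In particular, for $e\ge4$,
$$d_1\le\dots\le d_{\lfloor e/2\rfloor-1}=\dots=d_{\lceil e/2\rceil+1}\ge\dots\ge d_{e-1},$$
and $\sum_ib_i(S_n)=O(b_m(S_n))$ whenever $\lfloor e/2\rfloor-1\le m\le\lceil e/2\rceil+1$.
\end{thm}

Thus, if one Betti number of a polynomial family is unbounded, then more than half of them are, including the middle ones. For $e\le5$ the numbers $b_1,\dots,b_{e-1}$ all have the same order of growth. The next theorem shows that the bound cannot be improved.

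\begin{thm}\label{thm:sharp}
For every $e\ge4$ there is a polynomial family of embedding dimension $e$ with $d_i\le i$ for all $i$ and
$$\{i\mid d_i\ge\lfloor e/2\rfloor-1\}=\{\lfloor e/2\rfloor-1,\dots,e-1\}.$$
\end{thm}

For $e=6$ this family has $\eta(S_n)=O(n)$, while $t(S_n)$ grows at least like $n^2$. So a linear bound for the type in terms of $\eta$, as in Theorem~\ref{thm:chomicz}, fails with six generators.

We prove Theorem~\ref{thm:main} in a more general form. A \emph{polynomial family of affine semigroups} is given by $g_1,\dots,g_e\in\Z[n]^D$ which lie in $\N^D\setminus\{0\}$ for large $n$. The rank $d$ of the semigroup $S_n$ that they generate is eventually constant, and $e-d$ is the \emph{codimension}. Betti numbers are again taken over $P$.

\begin{thm}\label{thm:affine}
Consider a polynomial family of affine semigroups of codimension $c\ge1$, and let $k\ge1$. Every maximal run of consecutive indices $i$ with $d_i\ge k$ has at least $\lceil(c+1)/2\rceil+1$ elements.
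\end{thm}

If the rings $K[S_n]$ are Cohen--Macaulay, these indices lie in $\{1,\dots,c\}$, so there is at most one run. For $c\le4$ the numbers $b_1,\dots,b_c$ then have the same order of growth.

The implied constants in these theorems depend on the family. We do not settle Problem~\ref{prob} for arbitrary families, nor for the indices outside the middle range.

Section~\ref{sec:families} collects the facts we need on Koszul homology and Presburger sets. Section~\ref{sec:local} proves a local theorem about subsets of $\Z^e$. The fraction one half arises there, because a toric variety through the origin of $K^e$ that contains no coordinate axis has dimension at most $e/2$. In Section~\ref{sec:betti} we choose a scale for each variable, pass to a limit at a typical syzygy, and apply the local theorem. We then construct the families of Theorem~\ref{thm:sharp}, and we end with Conjecture~\ref{conj}.

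\section{Polynomial families}\label{sec:families}

Fix a polynomial family of affine semigroups $S_n$ of rank $d<e$, and put $R=K[S_n]$ and $[e]=\{1,\dots,e\}$. Subsection~\ref{sub:koszul} estimates the Koszul homology of $R$ on powers of the variables. Subsection~\ref{sub:presburger} contains the only consequences of polynomiality that we use beyond these estimates.

\subsection{Koszul homology}\label{sub:koszul}

We grade $R$ by $\deg x_i=g_i$. For $T\subseteq[e]$ and positive integers $\delta_i$, the degree $s$ part of the Koszul complex of $R$ on $(x_i^{\delta_i})_{i\in T}$ is a simplicial chain complex (cf.\ \cite[Proposition~1.1]{BH}). This gives
\begin{equation}\label{eq:complex}
H_j\big((x_i^{\delta_i})_{i\in T};R\big)_s\cong\widetilde H_{j-1}(\Delta;K),\qquad
\Delta=\Big\{I\subseteq T\ \Big|\ s-\sum_{i\in I}\delta_ig_i\in S_n\Big\}.
\end{equation}
Multiplication by a monomial corresponds to an inclusion of such complexes.

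For $a\in\N^e$, write $|a|=\sum a_i$ and
$$H_j(a)=H_j\big(x_1^{n^{a_1}},\dots,x_e^{n^{a_e}};R\big),\qquad h_j(a)=\dim_KH_j(a).$$
In particular $h_j(0)=b_j(S_n)$.

\begin{lemma}\label{lem:bounds}
There is an integer $C$ such that the following hold for large $n$ and all $a$ and $j$.
\begin{enumerate}
\item[(i)] We have $h_j(a)\le b_j(S_n)\,n^{|a|}$. Every degree occurring in $H_j(a)$ has the form $\sum u_ig_i$ with $0\le u_i\le n^C+n^{a_i}$.
\item[(ii)] For each $r\in[e]$ we have $h_j(a)\le n^C\max_\sigma\prod_{i\in\sigma}n^{a_i}$, where $\sigma$ runs over the subsets of $[e]$ with $r\in\sigma$ and $|\sigma|\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=P/I$. Order the monomials by the coordinate sum of their degree, and then reverse lexicographically with $x_r$ last. Let $I'$ be the initial ideal of $I$. As $R$ is a domain, no minimal generator of $I'$ involves $x_r$. By \cite[Theorem~4.7]{Sturmfels}, the exponents in these generators are at most a constant times the largest absolute value of a $d\times d$ minor of $(g_1,\dots,g_e)$. So they are at most an integer $B=n^{O(1)}$.

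By semicontinuity and the Taylor resolution of $I'$, the basis elements of the minimal free resolution of $R$ have degrees $\sum u_ig_i$ with $0\le u_i\le B$. Tensoring this resolution with $P/(x_1^{n^{a_1}},\dots,x_e^{n^{a_e}})$ computes $H_j(a)$, which proves (i).

Group the monomials $x^u\notin I'$ according to $(\min\{u_i,B\})_{i\ne r}$. This gives a filtration of $P/I'$ with at most $(B+1)^e$ factors. Each factor is a shift of a ring $K[x_i\mid i\in\sigma]$ with $r\in\sigma$ and $|\sigma|\le d$, whose total Koszul homology has dimension $2^{e-|\sigma|}\prod_{i\in\sigma}n^{a_i}$. Passing from $I$ to $I'$ cannot decrease Koszul homology on a sequence of monomials, so (ii) follows.
\end{proof}

\subsection{Presburger sets}\label{sub:presburger}

A subset of $\Z^m$ is a \emph{Presburger set} if it is first-order definable in $(\Z,+,<)$. Such a set is a Boolean combination of linear inequalities and congruences. It is also a finite disjoint union of \emph{linear sets} $v_0+\N v_1+\dots+\N v_r$ with linearly independent \emph{periods} $v_1,\dots,v_r$ \cite{GS,Ito}.

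Call a sequence of sets $X_n\subseteq\Z^m$ \emph{tame} if it is defined by one first-order formula built from linear inequalities with coefficients in $\Z[n]$, in which all variables, free or quantified, are bounded in absolute value by a fixed power of $n$. The condition $s\in S_n$ has this form when $s$ is polynomially bounded. By \eqref{eq:complex} and Lemma~\ref{lem:bounds}(i), the sets $\{s\mid\dim H_j(a)_s\ge r\}$ are tame for fixed $a$, $j$ and $r\ge1$.

Until the end of Subsection~\ref{sub:proof}, we let $n$ tend to infinity through the factorials. Then $n$ is eventually divisible by any given integer. We say that a sequence of subsets of $\Z^e$ \emph{converges} if its indicator functions converge pointwise. The proof of the next lemma rests on the base $n$ expansion of Chen, Li and Sam \cite{CLS}.

\begin{lemma}\label{lem:tame}
Let $X_n$ be tame.
\begin{enumerate}
\item[(i)] Either $X_n$ is eventually empty, or $|X_n|\asymp n^\kappa$ for some $\kappa\in\N$.
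\item[(ii)] Let $\ell:X_n\to\{0,\dots,n\}$ have a tame graph, and suppose that $\sum_{x\in X_n}\ell(x)=O(n^\kappa)$ with $\kappa\in\N$. Then there is a constant $\Lambda\ge1$ such that only $O(n^{\kappa-1})$ points satisfy $\ell(x)>\Lambda$.
\item[(iii)] Let $a\in\N^e$, and let $s_n\in\Z^D$ be polynomially bounded. Then a subsequence of the sets $\{w\in\Z^e\mid s_n+\sum w_in^{a_i}g_i\in S_n\}$ converges to a Presburger set.
\end{enumerate}
\end{lemma}

\begin{proof}
Write every variable in base $n$, with a fixed number of digits, all having the sign of the variable. A linear inequality with coefficients in $\Z[n]$ becomes $\sum_lL_ln^l\ge0$, where each $L_l$ is an affine form in the digits with constant coefficients. As $L_l=O(n)$, the carries in this sum are bounded by a constant. Distinguishing their finitely many values turns the inequality into a Presburger condition on $n$ and the digits. Hence the tuples $(n,\text{digits of }x)$ with $x\in X_n$ form a Presburger set.

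Decompose this set into linear sets. The digits are bounded by $n$, so every period has a positive $n$-coordinate. After subdividing, we may assume that all these coordinates are equal. A linear set with $r$ periods then either has no point over $n$ for large factorials $n$, or has $\asymp n^{r-1}$ of them. This proves (i).

For (ii), append the coordinate $\ell(x)$ before decomposing, and discard the linear sets of the first kind. If all periods of a linear set have $\ell$-coordinate zero, then $\ell$ is constant on it. Otherwise some period has a positive $\ell$-coordinate, and the sum of $\ell$ over the points above $n$ is $\asymp n^r$. Then $r\le\kappa$, so there are $O(n^{\kappa-1})$ such points.

For (iii), note that an integer $w_i$ with $|w_i|<n$ is its own digit. So, for such $w$, the condition in question is a fixed Boolean combination of inequalities $L(w)\ge\gamma$ and congruences $L(w)\equiv\gamma$. The forms $L$ and the moduli are fixed, and the integers $\gamma$ depend on $n$ and $s_n$. Pass to a subsequence on which each $\gamma$ has constant residues and is either constant or tends to $\pm\infty$.
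\end{proof}

\section{Upsets in $\Z^e$}\label{sec:local}

This section does not involve the parameter $n$. Let $\eps_1,\dots,\eps_e$ be the standard basis of $\Z^e$, and let $\one=\sum\eps_i$. An \emph{upset} is a set $N\subseteq\Z^e$ with $N+\N^e=N$. It spans a $\Z^e$-graded $P$-submodule $K[N]$ of $K[\Z^e]$, which need not be finitely generated. Put
$$H_j(N)=H_j(x_1,\dots,x_e;K[N]),\qquad H_j^{i,m}(N)=H_j(x_1,\dots,x_i^m,\dots,x_e;K[N]).$$
As in \eqref{eq:complex}, each graded piece of these modules depends only on the membership in $N$ of $2^e$ points.

Fix an interval $J=\{p,\dots,q\}$, a set $G\subseteq[e]$ and an integer $\Lambda\ge1$. Let
$$Y=Y(N)=\{w\in\Z^e\mid H_j(N)_w\ne0\text{ for some }j\in J\}.$$
We call $N$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $Y$ is nonempty.
\item[(A2)] $H_{p-1}(N)=H_{q+1}(N)=0$.
\item[(A3)] If $H_j^{i,m}(N)_w\ne0$ with $i\notin G$, $j\in J$ and $m\ge1$, then $w-u\eps_i\in Y$ for some integer $u$ with $0\le u<\Lambda$ or $m-\Lambda\le u<m$.
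\end{itemize}

\begin{thm}\label{thm:local}
If there is an admissible Presburger upset, then $q-p\ge(e-|G|)/2$.
\end{thm}

We first make $N$ periodic (Lemma~\ref{lem:periodic}). We then extract a finite free complex from it (Lemma~\ref{lem:complex}) and bound the dimension of its support.

\subsection{Reduction to a periodic upset}

\begin{lemma}\label{lem:periodic}
If there is an admissible Presburger upset, then there is one, $N$, together with a subgroup $V\subseteq\Z^e$ such that $N+V=N$ and $Y/V$ is finite. Moreover, $V\cap\N^e=\{0\}$.
\end{lemma}

\begin{proof}
Among the pairs of an admissible Presburger upset $N$ and a subgroup $V$ with $N+V=N$, choose one with $V$ of largest rank. The set $Y$ is Presburger. If $Y/V$ is infinite, one of its linear sets has a period outside $\R V$. So $Y\supseteq w+\N v$ for some $w$ and some $v\notin\R V$. Replace $v$ by a multiple which is divisible by all moduli in a quantifier-free formula for $N$.

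As $l\to\infty$, the upsets $N-w-lv$ converge to a Presburger upset $N'$. Indeed, the inequalities whose linear part does not vanish on $v$ become identically true or false, and the other conditions do not depend on $l$. The set $N'$ is invariant under $V+\Z v$. It satisfies $0\in Y(N')$, and (A2) and (A3) pass to limits. This contradicts the choice of $V$.

If $0\ne v\in V\cap\N^e$, then $x^v$ acts bijectively on $K[N]$ and annihilates every $H_j(N)$. This contradicts (A1).
\end{proof}

Fix such $N$ and $V$, and let $\rho$ be the rank of $V$. No $\eps_i$ lies in $\R V$, and $Y/V$ is finite. So there is an integer $E\ge0$ such that
\begin{equation}\label{eq:E}
y\in Y\ \text{ and }\ y+u\eps_i\in Y\quad\Longrightarrow\quad|u|\le E .
\end{equation}
For the rest of this section, put $m=2E+2\Lambda+1$.

\subsection{A finite free complex}

Let $A=P\otimes_KK[V]$, with the $\Z^e$-grading in which $v\in V$ has degree $v$. It is a polynomial ring in $x_1,\dots,x_e$ over a Laurent polynomial ring, of dimension $e+\rho$. Since $V\cap\N^e=\{0\}$, every homogeneous element outside $\mathfrak m=(x_1,\dots,x_e)$ is a unit. Thus finitely generated graded $A$-modules have minimal graded free resolutions. Let $\mathfrak p$ be the kernel of the surjection $A\to K[\N^e+V]$. Then $K[N]$ is a graded $A/\mathfrak p$-module.

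\begin{lemma}\label{lem:complex}
There is a complex $U$ of finitely generated graded free $A$-modules with the following properties.
\begin{enumerate}
\item[(i)] $U$ is not exact, $U_j=0$ for $j\notin J$, and the basis elements of $U$ have degrees in $Y$.
\item[(ii)] The ideal $\mathfrak p$ annihilates the homology of $U$.
\item[(iii)] If $w=y+u\eps_i$ with $y\in Y$ and $0\le u<m$, then $H_j\big(U/(x_1,\dots,x_i^m,\dots,x_e)U\big)_w$ is a direct summand of $H_j^{i,m}(N)_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix finitely many homogeneous generators $f$ of $\mathfrak p$. As $Y/V$ is finite, for a large integer $M$ the upset $\Omega=-M\one+\N^e+V$ contains $Y-m\one$ and all the sets $Y-\deg f$. Put $N^\flat=N\cap(\Omega-\one)$. The $A$-module $K[N^\flat]$ is finitely generated, since it is a submodule of the cyclic module $K[\Omega-\one]$. Let $(F,\partial)$ be its minimal graded free resolution.

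The sequence $x_1,\dots,x_e$ is regular in $A$. So $F_j$ has a basis element with degree in $w+V$ if and only if $H_j(N^\flat)_w\ne0$. For $w\in\Omega$ we have $H_j(N^\flat)_w=H_j(N)_w$.

The basis elements with degrees outside $\Omega$ span a subcomplex $F'$, because $\Omega$ is stable under adding $\N^e+V$. By (A2), the quotient $F/F'$ is zero in positions $p-1$ and $q+1$. Its part in the positions $J$ is therefore a direct summand, which we call $U$. This complex is minimal, and it is nonzero by (A1). So it is not exact, and (i) holds.

For (ii), let $\pi:F\to U$ be the projection, which is a map of complexes. Multiplication by $f$ on $F$ equals $\partial h+h\partial$ for a homotopy $h$ of degree $\deg f$. We claim that $\pi h(F')=0$. Suppose that $z$ is a basis element of $F$, and that $h(z)$ involves a basis element of degree $y\in Y$. Then
$$\deg z\in y-\deg f+\N^e+V\subseteq\Omega,$$
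so $z\notin F'$, which proves the claim. For a basis element $z$ of $U$ we have $\partial z-\partial_Uz\in F'$. Hence $fz=\partial_U\pi h(z)+\pi h(\partial_Uz)$, and $f$ is null-homotopic on $U$.

For (iii), the complex $F/(x_1,\dots,x_i^m,\dots,x_e)F$ computes $H_j^{i,m}(N^\flat)$. Its part of degree $w$ involves only basis elements with degrees in $w-u'\eps_i+V$, where $0\le u'<m$. These degrees lie in $\Omega$, so we may replace $F$ by $F/F'$. The $2^e$ points which determine $H_j^{i,m}(N^\flat)_w$ also lie in $\Omega$, so we may replace $N^\flat$ by $N$.
\end{proof}

\subsection{The support of the complex}

The cone $\mathcal C=\R_{\ge0}^e+\R V$ has lineality space $\R V$. The graded primes of $A$ containing $\mathfrak p$ correspond to the faces of $\mathcal C$. The prime of a face $\Phi$ is
$$\mathfrak p_\Phi=\mathfrak p+(x_i\mid\eps_i\notin\Phi),$$
and its height is $e+\rho-\dim\Phi$. By a \emph{ray} we mean a face of dimension $\rho+1$. Each ray contains some $\eps_i$, and each $\eps_i$ lies on at most one ray.

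\begin{lemma}\label{lem:ray}
Let $\Phi$ be a ray such that $\mathfrak p_\Phi$ lies in the support of the homology of $U$. If $\eps_i$ is the only standard basis vector on $\Phi$, then $i\in G$.
\end{lemma}

\begin{proof}
The complex $U$ remains non-exact over the residue field of $\mathfrak p_\Phi$. This prime contains $x_l$ for every $l\ne i$, but not $x_i$. So $\overline U=U/(x_l\mid l\ne i)U$ remains non-exact after inverting $x_i$.

Every nonzero homogeneous element of $K[V][x_i]$ is a unit times a power of $x_i$. By the graded Smith normal form, $\overline U$ is a direct sum of free modules of rank one and of two-term complexes given by powers of $x_i$. The latter become exact when $x_i$ is inverted. So there is a summand of the first kind, in a position $j\in J$ and generated in a degree $y\in Y$.

Put $w=y+(E+\Lambda)\eps_i$. Lemma~\ref{lem:complex}(iii) gives $H_j^{i,m}(N)_w\ne0$. If $0\le u<\Lambda$ or $m-\Lambda\le u<m$, then $|E+\Lambda-u|>E$, so $w-u\eps_i\notin Y$ by \eqref{eq:E}. Now (A3) forces $i\in G$.
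\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose a minimal prime in the support of the homology of $U$. It is graded and contains $\mathfrak p$, so it equals $\mathfrak p_\Phi$ for a face $\Phi$, say of dimension $\rho+\nu$. This face contains at least $\nu$ rays, and their primes lie in the support. By Lemma~\ref{lem:ray}, all but at most $|G|$ of these rays contain two or more of the vectors $\eps_i$. Hence $2\nu\le e+|G|$.

The localization of $U$ at $\mathfrak p_\Phi$ is a free complex of length at most $q-p$ over a regular local ring of dimension $e-\nu$. Its homology is nonzero and of finite length. By the acyclicity lemma \cite[Lemme~1.8]{PS}, the length of such a complex is at least the dimension of the ring. Therefore $q-p\ge e-\nu\ge(e-|G|)/2$.
\end{proof}

\section{The degrees $d_i$}\label{sec:betti}

We return to the setting of Section~\ref{sec:families}. Let $J=\{p,\dots,q\}$ be a maximal run as in Theorem~\ref{thm:affine}. Since $d_0=0$, we have $p\ge1$. Replace $k$ by $\max_{j\in J}d_j$, keeping $J$ fixed, and write $h_J=\sum_{j\in J}h_j$. Then
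\begin{equation}\label{eq:run}
h_J(0)\asymp n^k,\qquad b_{p-1}(S_n)+b_{q+1}(S_n)=O(n^{k-1}).
\end{equation}
Our aim is to produce an admissible Presburger upset with $|G|\le d-1$. For numerical semigroups $G$ will be empty.

\subsection{Choosing the scale}

Let $\mathcal A$ be the set of $a\in\N^e$ with $h_J(a)\asymp n^{k+|a|}$. It contains $0$. By Lemmas~\ref{lem:bounds}(i) and~\ref{lem:tame}(i), every $a\notin\mathcal A$ satisfies $h_J(a)=O(n^{k+|a|-1})$.

\begin{lemma}\label{lem:scale}
There are $a\in\mathcal A$ and $G\subseteq[e]$ with $|G|\le d-1$ such that $a+\eps_i\notin\mathcal A$ for all $i\notin G$.
\end{lemma}

\begin{proof}
Let $C$ be as in Lemma~\ref{lem:bounds}. Choose $a\in\mathcal A$ which maximizes $\sum_i\min\{a_i,C+1\}$, and put $G=\{i\mid a_i>C\}$. Then $a+\eps_i\notin\mathcal A$ for $i\notin G$.

Apply Lemma~\ref{lem:bounds}(ii) with an index $r$ for which $a_r$ is smallest. It gives a set $\sigma\ni r$ with $|\sigma|\le d$ and $\sum_{i\notin\sigma}a_i\le C$. Thus $G\subseteq\sigma$. If $r\in G$, then $G=[e]$, which is impossible since $d<e$. So $|G|\le d-1$.
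\end{proof}

Fix such $a$ and $G$, and put
$$\kappa=k+|a|,\qquad y_i=x_i^{n^{a_i}},\qquad\theta_i=\deg y_i=n^{a_i}g_i.$$
Let $X_n$ be the set of degrees $s$ such that $H_j(a)_s\ne0$ for some $j\in J$. The graded pieces in \eqref{eq:complex} have bounded dimension, so $|X_n|\asymp n^\kappa$.

Let $W_{i,j}$ be the $j$-th Koszul homology of $R$ on $(y_l)_{l\ne i}$. Along a line $s+\Z\theta_i$, the corresponding complexes \eqref{eq:complex} increase. They are void far down the line and constant far up. Hence $W_{i,j}$ is a direct sum of graded cyclic $K[y_i]$-modules, which we call \emph{bars}, as in persistent homology. A bar of length $l\le\infty$ generated in degree $s$ \emph{starts} at $s$. If $l$ is finite, it \emph{ends} at $s+l\theta_i$. For every $m\ge1$ there is an exact sequence
\begin{equation}\label{eq:ses}
0\to\big(W_{i,j}/y_i^mW_{i,j}\big)_s\to H_j(y_1,\dots,y_i^m,\dots,y_e;R)_s\to\big(0:_{W_{i,j-1}}y_i^m\big)_{s-m\theta_i}\to0 .
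\end{equation}

We say that a bar is \emph{attached} to $s$ if, for some $i\notin G$ and $j\in J$, it is a bar of $W_{i,j}$ starting at $s$ or a bar of $W_{i,j-1}$ ending at $s$. The case $m=1$ of \eqref{eq:ses} shows that then $s\in X_n$.

\begin{lemma}\label{lem:short}
There is an integer $\Lambda\ge1$ such that only $O(n^{\kappa-1})$ degrees have an attached bar of length greater than $\Lambda$.
\end{lemma}

\begin{proof}
For $s\in X_n$, let $\ell(s)$ be the largest value of $\min\{l,n\}$ over the lengths $l$ of the bars attached to $s$. Whether $\ell(s)\ge u$, for $1\le u\le n$, is decided by the ranks of the multiplication maps between the pieces of the $W_{i,j}$ in degrees $s-u\theta_i$, $s-\theta_i$, $s$ and $s+(u-1)\theta_i$. These ranks depend only on the complexes \eqref{eq:complex} in those degrees. So the graph of $\ell$ is tame.

Now take $m=n$ in \eqref{eq:ses}. An attached bar of length $l$ contributes $\min\{l,n\}$ to $h_J(a+\eps_i)$. By Lemma~\ref{lem:scale},
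$$\sum_{s\in X_n}\ell(s)\le\sum_{i\notin G}h_J(a+\eps_i)=O(n^\kappa).$$
The claim follows from Lemma~\ref{lem:tame}(ii).
\end{proof}

\subsection{Passing to the limit}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Call a degree \emph{bad} if it occurs in $H_{p-1}(a)$ or $H_{q+1}(a)$, or if it has an attached bar of length greater than $\Lambda$. By \eqref{eq:run} and Lemmas~\ref{lem:bounds}(i) and~\ref{lem:short}, there are $O(n^{\kappa-1})$ bad degrees. So only $O(n^{\kappa-1/2})$ degrees differ from a bad one by some $\sum w_i\theta_i$ with integers $|w_i|\le n^{1/(2e)}$. For large $n$, choose $s_n\in X_n$ which is not among them.

By Lemma~\ref{lem:tame}(iii), a subsequence of the upsets
$$N_n=\Big\{w\in\Z^e\ \Big|\ s_n+\sum w_i\theta_i\in S_n\Big\}$$
converges to a Presburger upset $N$. Fix $w$, $i$ and $m$, and put $s=s_n+\sum_lw_l\theta_l$. For large $n$ in the subsequence, \eqref{eq:complex} gives
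$$H_j^{i,m}(N)_w\cong H_j(y_1,\dots,y_i^m,\dots,y_e;R)_s .$$
The case $m=1$ shows that $0\in Y(N)$ and that (A2) holds.

To check (A3), suppose that this space is nonzero, with $i\notin G$ and $j\in J$. By \eqref{eq:ses}, there is an integer $u$ with $0\le u<m$ such that one of the following holds:
\begin{itemize}
\item a bar of $W_{i,j}$ of length greater than $u$ starts at $s-u\theta_i$;
\item a bar of $W_{i,j-1}$ of length at least $m-u$ ends at $s-u\theta_i$.
\end{itemize}
In both cases $s-u\theta_i\in X_n$, and for large $n$ this means that $w-u\eps_i\in Y(N)$. For large $n$ the degree $s-u\theta_i$ is not bad, so $u<\Lambda$ or $m-u\le\Lambda$. Thus $N$ is admissible, and Theorem~\ref{thm:local} gives
$$q-p\ge\frac{e-|G|}{2}\ge\frac{e-d+1}{2}=\frac{c+1}{2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $c=e-1$, so every maximal run has at least $\lceil e/2\rceil+1$ elements. A run of this size in $\{1,\dots,e-1\}$ contains all indices from $\lfloor e/2\rfloor-1$ to $\lceil e/2\rceil+1$. So for each $k$ there is at most one run, and the remaining assertions follow.
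\end{proof}

\subsection{Sharpness}

Let $e=2r$ with $r\ge2$. Rename the standard basis of $\Z^e$ as $\xi_1,\zeta_1,\dots,\xi_r,\zeta_r$, and put
$$E_j=\xi_j+\zeta_j,\qquad D_j=\xi_j-\zeta_j,\qquad\lambda=D_1+\dots+D_r .$$
Let $Z\subseteq\Z^e$ be the lattice of vectors with coordinate sum zero. Let $\Gamma\subseteq Z$ be the sublattice of finite index generated by $\lambda$ and by the vectors $D_j$ and $E_j-E_r$ with $j<r$. Choose a basis $\lambda,w_1,\dots,w_{e-2}$ of $Z$ and positive integers $\gamma_l$ such that $\lambda,\gamma_1w_1,\dots,\gamma_{e-2}w_{e-2}$ is a basis of $\Gamma$. Put $w_{e-1}=\xi_1$, and define a surjective homomorphism $\varphi:\Z^e\to\Z$ by
$$\varphi(\lambda)=0,\qquad\varphi(w_1)=1,\qquad\varphi(w_{l+1})=\gamma_l\,n\,\varphi(w_l)\quad(1\le l\le e-2).$$
The images of the standard basis vectors are polynomials in $n$ with the same leading term $\gamma_1\cdots\gamma_{e-2}\,n^{e-2}$. Let $S_n$ be the numerical semigroup that they generate. A \emph{factorization} of $s$ is a vector $u\in\N^e$ with $\varphi(u)=s$. We have
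\begin{equation}\label{eq:kernel}
\ker\varphi=\{n\beta+\alpha(\beta)+\mu\lambda\mid\beta\in\Gamma,\ \mu\in\Z\},
\end{equation}
where the linear map $\alpha$ is given by $\alpha(\lambda)=0$ and $\alpha(\gamma_lw_l)=-w_{l+1}$.

In \eqref{eq:kernel}, the vectors of length $O(n)$ involve only finitely many $\beta$ modulo $\lambda$. For a small constant $\epsilon_0>0$, those of length at most $\epsilon_0n$ are multiples of $\lambda$. In particular $S_n$ has embedding dimension $e$ for large $n$. Since $\ker\varphi$ has a basis of vectors of length $O(n)$, the Frobenius number of $S_n$ is $O(n^{e-1})$. So the factorizations of a degree occurring in $\operatorname{Tor}^P(K[S_n],K)$ have length $O(n)$.

\begin{lemma}\label{lem:upper}
We have $b_i(S_n)=O(n^i)$ for every $i$.
\end{lemma}

\begin{proof}
Let $s$ contribute to $b_i(S_n)$, and let $u^{(0)},\dots,u^{(m)}$ be its factorizations. Let $Z_l$ be the set of zero coordinates of $u^{(l)}$. For $T=[e]$ and all $\delta$'s equal to $1$, the complex $\Delta$ in \eqref{eq:complex} consists of the sets which are disjoint from some $Z_l$. It is not a cone, so the sets $Z_l$ are nonempty and cover $[e]$.

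If $u$ and $u+\mu\lambda$ were factorizations with $\mu\ge2$, then $u+\lambda$ would be a factorization without zero coordinates. Hence $m$ is bounded. Write
$$u^{(l)}=u^{(0)}+n\beta_l+\alpha(\beta_l)+\mu_l\lambda,$$
where the $\beta_l$ lie in a fixed finite set, $\beta_0=0$, $\mu_0=0$ and $\mu_l=O(n)$. There are finitely many possibilities for the lists $(\beta_l)$ and $(Z_l)$, so we fix them.

Join $l$ and $l'$ by an edge when $Z_l\cap Z_{l'}\ne\varnothing$, and let $\tau$ be the number of components of this graph. The entries of $\lambda$ are $\pm1$, so an edge determines $\mu_l-\mu_{l'}$. The numbers $\mu_l$ determine $u^{(0)}$, because the $Z_l$ cover $[e]$. So there are $O(n^{\tau-1})$ choices for $s$.

A non-face of $\Delta$ meets every $Z_l$, so it has at least $\tau$ elements. As $\widetilde H_{i-1}(\Delta;K)\ne0$, some non-face has at most $i+1$ elements. Thus $\tau-1\le i$.
\end{proof}

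\begin{lemma}\label{lem:lower}
The type of $S_n$ is at least a positive constant times $n^{r-1}$.
\end{lemma}

\begin{proof}
Let $m_j(u)$ be the sum of the $\xi_j$- and $\zeta_j$-coordinates of $u$. Fix a small constant $\epsilon>0$ and a large integer $M$. For $v=\sum_{j<r}v_jD_j$ with integers $|v_j|\le\epsilon n$, put
$$u_v=n(E_1+\dots+E_{r-1})+v-M\one .$$
The integers $\varphi(u_v)$ are distinct, and their number is $\asymp n^{r-1}$.

None of them lies in $S_n$. Indeed, a factorization $u=u_v+n\beta+\alpha(\beta)+\mu\lambda$ would have length $O(n)$, so $\alpha(\beta)$ is bounded independently of $M$ once $n\ge M$. We have
$$m_j(u)=2n\nu_j-2M+m_j(\alpha(\beta)),$$
where $\nu_1,\dots,\nu_r$ are integers with sum $r-1$. Some $\nu_j$ is at most $0$, and then $m_j(u)<0$, a contradiction.

So for each $v$ there is $z\in\N^e$ such that $\varphi(u_v+z)$ is a pseudo-Frobenius number, that is, a non-element of $S_n$ whose sum with each generator lies in $S_n$. The type counts these numbers, so it suffices to show that $z$ is bounded.

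Suppose that $m_j(z)\ge M'$ for some $j$ and a large constant $M'$. Choose $z'\in\N\xi_j+\N\zeta_j$ with $z'\le z$ and $m_j(z')=M'$. For $\beta=E_r-E_j$, the vector
$$u_v+z'+n\beta+\alpha(\beta)=n\sum_{i\ne j}E_i+v+O(1)$$
has $m_j\ge0$. Adding a suitable $\mu\lambda$ with $|\mu|\le\epsilon n+O(1)$ makes its $\xi_j$- and $\zeta_j$-coordinates nonnegative, and the other coordinates remain positive. Hence $\varphi(u_v+z')\in S_n$, and so $\varphi(u_v+z)\in S_n$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $e=2r$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the set $\{i\mid d_i\ge r-1\}$ is nonempty and contains no index below $r-1$. By Theorem~\ref{thm:main}, it equals $\{r-1,\dots,2r-1\}$.

For $e=2r+1$, restrict $n$ to a residue class on which a given generator $g$ of $S_n$ is odd, and put $S_n'=\langle2S_n,3g\rangle$. This is a simple gluing, so $b_i(S_n')=b_i(S_n)+b_{i-1}(S_n)$ by \cite[Theorem~5.2]{Stamate}. The family $S'_n$ has the required degrees.
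\end{proof}

\section{Closing remarks}

The hypothesis that the generators are polynomials enters in two essential places. It makes almost all bars uniformly short in Lemma~\ref{lem:short}, and it allows us to pass to a periodic upset in Lemma~\ref{lem:periodic}. We have not been able to carry out these steps for arbitrary families, but we expect the conclusion to hold for them.

\begin{conj}\label{conj}
For each $e\ge4$ there is a constant $C_e$ such that every numerical semigroup $S$ of embedding dimension $e$ satisfies $\sum_ib_i(S)\le C_e\,b_m(S)$ for $\lfloor e/2\rfloor-1\le m\le\lceil e/2\rceil+1$.
\end{conj}

The case $e=4$ follows from Theorem~\ref{thm:chomicz}, since then $b_2=\eta+t-1$. By Theorem~\ref{thm:main}, no single polynomial family can refute the conjecture. By Theorem~\ref{thm:sharp}, the inequality fails for every $m<\lfloor e/2\rfloor-1$.

\begin{remark}
For $e=6$ and $e=7$ the middle range is $2\le m\le e-2$. So on polynomial families with at most seven generators, Problem~\ref{prob} reduces to the cases in which the bounded invariant is $\eta$ or $t$.
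\end{remark}

\end{document}
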